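\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\eps{\varepsilon}
\def\bsigma{{\boldsymbol{\sigma}}}
\DeclareMathOperator{\Ram}{Ram}

\title{Linear complexity has no finite-state $S$-adic characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The $S$-adic conjecture asks for a description of the shift spaces of linear factor complexity by infinite products of morphisms. Several classical families of such shift spaces are described by the paths of a finite graph labeled by morphisms. We prove that this cannot be done for the whole class, nor separately for each bound on the complexity. More precisely, we build a minimal shift space of linear complexity such that every finite automaton accepting one of its primitive $S$-adic representations also accepts a primitive representation of a shift space whose complexity is not linear. No assumption is made on the alphabets of the automaton, on injectivity or on recognizability.
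\end{abstract}

\section{Introduction}

A shift space has linear complexity if its number of factors of length $n$ is $O(n)$. For a minimal shift space, this holds if and only if the first difference of the complexity is bounded~\cite{Cas}. Ferenczi~\cite{Fer} proved that such a shift space is generated by an infinite product of morphisms taken from a finite set. The converse is false, and the $S$-adic conjecture, attributed to Host, asks for the condition on the product that makes it true; see~\cite{DLR}.

For many families, the condition can be checked by a finite automaton reading the morphisms. This is the case for Sturmian and Arnoux-Rauzy shifts~\cite{MH,AR}, for codings of regular interval exchanges through Rauzy diagrams~\cite{Rau}, and for linearly recurrent shifts once the recurrence constant is bounded~\cite{Dur}. Leroy~\cite{Ler} used graphs, together with further conditions on their paths, to treat first differences bounded by $2$. Gheeraert and Leroy~\cite{GL}, extending~\cite{GLL}, characterized minimal dendric shifts by paths in two graphs with finitely many vertices. They asked whether the labels can be described by a regular language over elementary morphisms, which would turn these graphs into finite automata.

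For the whole class, Espinoza~\cite{Esp} solved the conjecture by conditions of a different nature. They compare the lengths of the images of the letters and bound the number of their primitive roots. He also showed that these particular conditions cannot always be met with finitely many morphisms. This leaves open whether some other choice of morphisms, controlled by a finite graph, describes linear complexity. We show that none does.

\begin{thm}\label{T:main}
There is a minimal shift space $X$ over $\{0,1,2,3\}$ of linear complexity with the following property. If a B\"uchi automaton accepts an everywhere growing $S$-adic representation $\bsigma$ of $X$, then it also accepts an everywhere growing sequence $\bsigma'$ such that
\[
\limsup_{n\to\infty} \frac{p_{X_{\bsigma'}}(n)}{n}=+\infty .
\]
If $\bsigma$ is primitive, then $\bsigma'$ can be chosen primitive.
\end{thm}

The shift space $X$ does not depend on the automaton. With Cassaigne's theorem~\cite{Cas}, this gives the following statement.

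\begin{cor}
There is an integer $D$ such that no union $\mathcal R$ of $\omega$-regular sets of directive sequences, each over a finite set of morphisms, has both of the following properties.
\begin{enumerate}
\item Every minimal shift space with $p(n+1)-p(n)\le D$ for all $n$ has a primitive representation in $\mathcal R$.
\item Every primitive sequence of $\mathcal R$ generates a shift space of linear complexity.
\end{enumerate}
\end{cor}

The difficulty is that $X$ has many representations. An automaton may use auxiliary letters, compute the same word several times, and exploit relations between the images of its letters. For instance, a letter whose image is a power of $0$ and is regularly doubled allows it to enforce a geometric growth of lengths without ever comparing them.

Our shift space contains runs of zeros of two kinds: long runs with arithmetically unrelated lengths, and many ordinary runs which all have the same length. Producing each long run takes many steps. If the ordinary runs are mostly left alone meanwhile, we repeat some of these steps, and the long runs become much longer than the words between them. Otherwise, we alter some steps so that the ordinary runs take many different lengths. In both cases the complexity increases.

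Three ingredients have earlier sources. Many different powers of one word are the phenomenon measured by the power complexity of~\cite{Esp}. The study of nonnegative integer matrices through their truncation at $2$ goes back to Mandel and Simon~\cite{MS}. Recording finite information on the images of the letters in the states of an automaton is standard; see~\cite{BKV} for the $S$-adic setting.

Section~\ref{S:def} contains the definitions. In Section~\ref{S:family}, we introduce a family of shift spaces of linear complexity. In Section~\ref{S:runs}, we describe how runs change when a path is modified. Section~\ref{S:pump} contains the main argument, which creates a large complexity at one length. In Section~\ref{S:proof}, we iterate it to prove Theorem~\ref{T:main}.

\section{Definitions}\label{S:def}

\subsection{Shift spaces and $S$-adic representations}

We denote by $\cL_n(X)$ the set of factors of length $n$ of a shift space $X$, and by $p_X(n)$ its cardinality. The empty word is $\eps$. Morphisms are non-erasing unless stated otherwise. A morphism $\sigma:\cA^*\to\cB^*$ is \emph{covering} if each letter of $\cB$ occurs in the image of some letter. We write $\sigma\cdot X$ for the set of all shifts of the points of $\sigma(X)$.

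Let $\bsigma=(\sigma_k:\cA_{k+1}^*\to\cA_k^*)_{k\ge0}$ be a directive sequence, and set $\sigma_{[k,m)}=\sigma_k\cdots\sigma_{m-1}$. The shift space $X^{(k)}_\bsigma$ consists of the bi-infinite words all of whose factors occur in some $\sigma_{[k,m)}(a)$. We say that $\bsigma$ is an \emph{$S$-adic representation} of $X_\bsigma=X_\bsigma^{(0)}$. One has $X_\bsigma^{(k)}=\sigma_{[k,m)}\cdot X_\bsigma^{(m)}$ for $k<m$~\cite[Lemma 4.2]{BSTY}.

The sequence is \emph{everywhere growing} if $\min_a|\sigma_{[0,m)}(a)|\to\infty$. It is \emph{primitive} if for each $k$ there is $m$ such that $\sigma_{[k,m)}$ is positive, that is, each letter of $\cA_k$ occurs in the image of each letter of $\cA_m$. In that case, all $\sigma_k$ are covering and $X_\bsigma$ is minimal. A primitive sequence with $\#\cA_0\ge2$ is everywhere growing.

\subsection{Graphs of morphisms}

\begin{defi}
A \emph{graph of morphisms} is a finite directed multigraph in which each vertex $q$ carries an alphabet $\cA_q$, and each edge from $q$ to $q'$ is labeled by a morphism $\cA_{q'}^*\to\cA_q^*$. It has \emph{size at most $g$} if the numbers of vertices and of edges, the cardinalities of the alphabets and the lengths of the images of letters are at most $g$.

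A \emph{B\"uchi automaton} is such a graph together with sets of initial and final vertices. It \emph{accepts} the labels of the infinite paths that start at an initial vertex and visit final vertices infinitely often.
\end{defi}

The sets of sequences accepted by these automata are exactly the $\omega$-regular sets of directive sequences over finite sets of morphisms.

Along a path, the vertex reached after $k$ edges is at \emph{level} $k$, and \emph{step} $k$ is the edge from level $k$ to level $k+1$. The \emph{segment} $[k,m)$ consists of the steps $k,\dots,m-1$. When segments are replaced by other paths with the same endpoints, we keep the original names for the levels outside them.

\section{A family of shift spaces of linear complexity}\label{S:family}

Let $\Sigma=\{0,1,2,3\}$. The letters $1,2,3$ are called \emph{separators}. The \emph{skeleton} of a word is obtained by erasing its zeros. A \emph{run} of a word is an occurrence $\rho$ of a factor $a0^mb$, where $a,b$ are separators and $m\ge0$. Its length is $|\rho|=m+2$.

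Let $\mu:1\mapsto12,\ 2\mapsto21$ be the Thue-Morse morphism and let $t_i=\mu^i(2)$. The word $t_1\cdots t_R$ is a suffix of $\mu^{R+1}(1)$. We use the classical facts that the Thue-Morse language contains no cube and has linear complexity~\cite{Fogg}.

\begin{defi}
Let $R\ge1$, $M\ge4$ and $2^iM\le N_i<2^{i+1}M$ for $1\le i\le R$. Put $\kappa(a)=0^{M-2}a$ for $a\in\{1,2\}$, and
\[
Z=\prod_{i=1}^R 0^{N_i-M}\kappa(t_i).
\]
The \emph{run morphism} with these parameters is $\theta:\Sigma^*\to\Sigma^*$, $a\mapsto Z3^{a+1}$.
\end{defi}

The runs of the words of $\theta(\Sigma^*)$ are of three kinds. The \emph{ordinary} runs have length $M$, the \emph{long} runs have length $N_i$ for some $i$, and the \emph{empty} runs are the factors $a3$ with $a$ a separator. There is an ordinary run between any two long runs.

\begin{lem}\label{L:count}
There is an absolute constant $C_0$ such that, for every run morphism $\theta$ and $1\le\ell\le12|Z|$, the words of $\theta(\Sigma^*)$ have altogether at most $C_0\ell$ factors of length $\ell$.
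\end{lem}

\begin{proof}
All implied constants are absolute. If $\ell\ge|Z|$, each factor occurs in some $\theta(w)$ with $|w|=13$, and there are $O(|Z|)$ of them. If $\ell<|Z|$, the factors containing $3$ overlap the central block of some $Z3^jZ$ with $j\le4$, and there are $O(\ell)$ of them. It remains to count the factors of $Z$.

If $\ell<M$, such a factor contains at most one separator, which leaves $O(\ell)$ possibilities. Otherwise, let $i$ be the least integer with $2^iM\ge4\ell$. The terms of index less than $i$ in the product defining $Z$ have total length $O(\ell)$. For $j\ge i$, both $0^{N_j-M}$ and $\kappa(t_j)$ are longer than $\ell$, and $t_j$ is a prefix of $t_R$. A factor starting in one of these later terms is therefore
\begin{itemize}
\item a power of $0$ followed by a prefix of $\kappa(t_R)$, or
\item a suffix of $\kappa\mu^i(1)$ or of $\kappa\mu^i(2)$ followed by a power of $0$, or
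\item a factor of $\kappa(t_R)$.
\end{itemize}
The first two cases give $O(\ell)$ words. The last one gives $(M-1)\cdot O(\ell/M)$ words, by the linear complexity of the Thue-Morse language.
\end{proof}

\begin{prop}\label{P:linear}
Let $(\theta_s)_{s\ge1}$ be any sequence of run morphisms, and let $X_s$ be the shift space generated by $(\theta_t)_{t\ge s}$. Then $X_1$ is minimal and $p_{X_1}(n)\le6C_0n$ for all $n\ge1$.
\end{prop}

\begin{proof}
Run morphisms are positive, so $X_1$ is minimal. Let $Z_s$ be the word defining $\theta_s$, let $\Theta_s=\theta_1\cdots\theta_{s-1}$, and let $d_s=\min_a|\Theta_s(a)|$. We have
\[
|\Theta_{s+1}(a)|=|\Theta_s(Z_s)|+(a+1)|\Theta_s(3)|
\]
and $|Z_s|\ge4$. By induction, $\max_a|\Theta_s(a)|\le2d_s$, and hence $d_{s+1}\le4d_s|Z_s|$.

Let $d_s\le n<d_{s+1}$ and $\ell=\lceil n/d_s\rceil+1$, so that $\ell\le3n/d_s\le12|Z_s|$. A word of $\cL_n(X_1)$ is determined by a word $w\in\cL_\ell(X_s)$ and a starting position in the image under $\Theta_s$ of the first letter of $w$. Lemma~\ref{L:count} gives $p_{X_1}(n)\le2d_sC_0\ell\le6C_0n$.
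\end{proof}

\section{Runs in morphic images}\label{S:runs}

In this section we fix $g\ge2$, a graph of morphisms of size at most $g$ whose labels are covering, and an infinite path with label $\bsigma$. We also fix a map $\psi:\cA_0\to\Sigma\cup\{\eps\}$, extended to a possibly erasing morphism, and we put
\[
U_k(a)=\psi\sigma_{[0,k)}(a)\qquad(a\in\cA_k).
\]
Since the labels are covering, each $U_k(a)$ occurs in some $U_m(a')$ for every $m\ge k$.

\subsection{Lengths of runs}

A letter $a\in\cA_k$ is \emph{void} if $U_k(a)=\eps$, \emph{blank} if $U_k(a)\in0^+$, and \emph{marked} otherwise. The classification at level $k+1$ is determined by the one at level $k$ and by $\sigma_k$. We make it part of the vertices. The resulting graph has at most $3^gg$ vertices, and its paths project to paths of the initial graph. Up to renaming, only finitely many graphs arise for a given $g$.

The \emph{variables} of level $k$ are the blank letters, together with two symbols $a^L,a^R$ for each marked letter $a$. There are at most $2g$ of them. We define a positive column vector $v_k$ indexed by the variables. For $a$ blank, $v_k(a)=|U_k(a)|$. For $a$ marked, $v_k(a^L)$ (resp., $v_k(a^R)$) is the length of the shortest prefix (resp., suffix) of $U_k(a)$ containing a separator. All entries of $v_0$ equal $1$.

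We have $v_{k+1}=P_kv_k$, where $P_k$ is the following matrix. The row of a blank letter $a$ counts the blank letters of $\sigma_k(a)$. For $a$ marked, let $b$ be the first marked letter of $\sigma_k(a)$. The row of $a^L$ counts $b^L$ once, and counts the blank letters preceding $b$. The row of $a^R$ is defined symmetrically. The matrix $P_k$ depends only on the edge, and its row sums lie between $1$ and $g$. For a segment $I=[k,m)$, we put $P_I=P_{m-1}\cdots P_k$.

Let $\rho$ be a run of $U_m(a)$ and let $k\le m$. Cut $U_m(a)$ into the images under $U_k$ of the letters of $\sigma_{[k,m)}(a)$. If $\rho$ lies within one of these images, it is \emph{closed} at level $k$, and we put $\nu_k(\rho)=1$. Otherwise it is \emph{open}. It then starts in the image of a marked letter $b$ and ends in the image of the next marked letter $c$. Its \emph{weight} $w_k(\rho)$ is the row vector counting $b^R$, $c^L$ and the blank letters in between, and $\nu_k(\rho)$ is the sum of its entries. We have
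\[
\nu_{k+1}(\rho)\le\nu_k(\rho)\le g\,\nu_{k+1}(\rho),
\]
and $w_k(\rho)=w_{k+1}(\rho)P_k$ if $\rho$ is open at level $k+1$. If $e$ is the last level at which $\rho$ is open, then
\begin{equation}\label{E:length}
|\rho|=w_e(\rho)P_{e-1}\cdots P_0v_0 .
\end{equation}

\begin{defi}
Step $k$ is \emph{active} for $\rho$ if $\nu_k(\rho)>\nu_{k+1}(\rho)$. It is \emph{clean} if no word $\sigma_k(a)$ contains two occurrences of marked letters. A finite path is clean if all its steps are.
\end{defi}

A run which is open before a clean step is still open after it.

\subsection{Windows}

The \emph{type} of a nonnegative integer matrix is obtained by replacing by $2$ every entry larger than $2$. The type of a product depends only on the types of the factors. A type $E$ is \emph{idempotent} if $E^2$ has type $E$.

\begin{defi}
A \emph{window} is a clean segment cut into at least two \emph{pieces}, which are loops at one vertex and whose matrices all have the same idempotent type. The \emph{first} piece is the one with the lowest levels.
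\end{defi}

\begin{lem}\label{L:ramsey}
For each $\lambda\ge2$ there is an integer $\Ram(\lambda)$, depending only on $\lambda$ and $g$, with the following property. If at least $\Ram(\lambda)$ steps of a clean segment are selected, then it contains a window with $\lambda$ pieces, each containing a selected step.
\end{lem}

\begin{proof}
Consider the levels at which the selected steps begin. Color a pair $k<m$ of them by the vertices at levels $k$ and $m$ and by the type of $P_{[k,m)}$. Ramsey's theorem gives $\lambda+1\ge3$ levels all of whose pairs have the same color. They delimit the required pieces.
\end{proof}

For each vertex and each type of a non-empty clean loop at this vertex, fix one such loop. To \emph{pump} a window $t\ge1$ times is to replace it by $t$ copies of the fixed loop with the same vertex and type.

For a marked letter $a$, the unique marked letter in its image under a clean path can be read from the type. Pumping therefore preserves the skeletons of the words $U_m(a)$ at all levels above the window, and we can identify their runs before and after pumping. If $S$ is the matrix of the fixed loop, the new length of a run which is open on the window $I$ is obtained by replacing $P_I$ with $S^t$ in~\eqref{E:length}. The other runs keep their lengths. The same holds when several disjoint windows are pumped.

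\begin{lem}\label{L:pump}
There are integers $B\ge1$ and $\lambda(T)\ge2$ for $T\ge1$, depending only on $g$ and $T$ (with $B$ independent of $T$), such that the following holds. Let $I$ be a window and let $S$ be the matrix of its fixed loop.
\begin{enumerate}
\item For $t\ge2g$, we have $S^{t+1}\ge S^t$ entrywise.
\item If $I$ has at least $\lambda(T)$ pieces, then $S^t\le BP_I$ for $1\le t\le T$.
\item If the first piece of $I$ contains an active step for $\rho$, then the length of $\rho$ after pumping $I$ $t$ times is strictly increasing for $t\ge2g$. This remains true if other disjoint windows have been pumped.
\item Pumping disjoint windows which contain no active step for $\rho$ does not change $|\rho|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be the type of $S$.

1. View $S$ as a multigraph on the variables. A path of length $t\ge2g$ visits some variable twice, and this variable carries a loop because $E$ is idempotent. Insert a fixed loop at the first variable of the path that carries one. This injects the paths of length $t$ into those of length $t+1$ with the same endpoints. The same argument applies to the integer matrix $E$.

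2. Fix an entry. Suppose first that this entry of $E^t$ is bounded by some $\beta$. Then at most $\beta$ sequences of variables contribute to it, and each uses at most $\log_2\beta$ entries equal to $2$. Since $S$ and $E$ agree where $E$ is $0$ or $1$, this entry of $S^t$ is also bounded. Let $B$ exceed all the finitely many bounds obtained in this way. As $S^t$ and $P_I$ have the same support, the inequality follows.

Otherwise, this entry of $E^t$ tends to infinity by item 1. If $I$ has $\lambda$ pieces, then $P_I\ge E^\lambda$, and it suffices to take $\lambda(T)$ large.

3. Let $w$ be the weight of $\rho$ at the upper end of $I$. Its support is not affected by pumping other windows. The support $V$ of $wE$ is also that of every $wS^t$, and that of the weight of $\rho$ at the upper end of the first piece. Since this piece contains an active step, some row of $E$ indexed by $V$ has sum at least $2$. Hence the sum of the entries of $wS^t$ is strictly increasing in $t$. We conclude by item 1, since all variables have positive values.

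4. If $\rho$ is open on such a window, the rows of $E$ indexed by the support of $w$ have sum $1$. These rows are then the same in $P_I$ and in $S^t$. Going down the levels, we see that no weight outside the windows changes.
\end{proof}

\section{Creating many factors of one length}\label{S:pump}

\begin{prop}\label{P:core}
For every $g\ge2$ there is a run morphism $\theta$ with the following property. Consider a graph, a path and a map $\psi$ as in Section~\ref{S:runs}. Assume that the words $U_k(a)$ are factors of words of $\theta(\Sigma^*)$ and have unbounded lengths. Then there is a level $n$ such that, by replacing finitely many disjoint segments of $[g,n)$ by paths with the same endpoints, one obtains words $U'_n(a)$, $a\in\cA_n$, satisfying the following conditions.
\begin{enumerate}
\item The words $U'_n(a)$ and $U_n(a)$ have the same skeleton.
\item For some $L\ge1$, the words $U'_n(a)$ have altogether at least $gL$ factors of length $L$.
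\end{enumerate}
\end{prop}

The proof occupies this section. All replacements will be pumpings of windows, so the first condition is automatic. For the second one, it is enough to find the factors at some level below $n$, because the labels are covering.

\subsection{Choice of the parameters}

Put
\[
C=4g,\qquad c=\frac1{10g^2\log g},\qquad \delta=\frac{c}{4\Ram(2)} .
\]
For $j=1,\dots,C$, define successively
\[
T_j=2g+\sum_{l<j}(4K_l+5),\qquad b_j=\Ram(\lambda(T_j)),\qquad K_j=16B^CQ_1\cdots Q_j,
\]
where $Q_j$ is an integer such that $Q_j\ge g^{b_j}$ and $\log Q_j\ge16C^2b_j/\delta$. Then put
\[
h=2g(2K_C+2g+1),\qquad R=1+g^2+Ch(g^2+2g),\qquad F=g(2^{R+2}+4).
\]
All these numbers depend only on $g$. We take $M$ large enough in terms of them. Finally, we choose $N_i\in[2^iM,2^{i+1}M)$ so that
\begin{equation}\label{E:indep}
\parbox{0.8\textwidth}{no $2g+1$ of the $N_i$ satisfy a non-trivial integer linear relation with coefficients of absolute value at most $M^{1/(2g+2)}$.}
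\end{equation}
This is possible for large $M$. Indeed, there are $O(M^{(2g+1)/(2g+2)})$ such relations, and each holds for a proportion at most $1/M$ of the tuples $(N_i)$.

\subsection{Periods and phases}

Let $n$ be the last level at which no word $U_n(a)$ contains $Z$. A word $U_k(a)$ with $k\le n$ contains at most one maximal block of letters $3$, and at most $2^{R+2}+4$ separators. Consider the total number of marked letters in the words $\sigma_{[k,n)}(a)$, $a\in\cA_n$. It is at most $F$, it is non-increasing in $k$, and it decreases at each step that is not clean. Hence at most $F$ steps of $[0,n)$ are not clean.

Let $e_i$ be the first level at which some $U_k(a)$ has a run of length $N_i$, and fix such a run $\beta_i$. It is open at all lower levels. Since $|U_k(a)|\le g^k$, we have $e_i>g$ for large $M$. At most $g^2$ indices share the same value of $e_i$, and $e_i\le n+1$ for $i\ge2$. Hence at least $Ch(g^2+2g)$ indices satisfy $e_i\le n$.

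We can therefore choose $Ch$ consecutive segments in $[g,n)$, called \emph{periods}, such that each period $[k,k')$ satisfies $k<e_i\le k'$ for at least $2g+1$ indices $i$.

\begin{lem}\label{L:long}
For each period $[k,k')$, there is an index $i$ with $k<e_i\le k'$ such that the period contains at least $c\log M$ active steps for $\beta_i$.
\end{lem}

\begin{proof}
Take $2g+1$ indices with $k<e_i\le k'$, and let $H$ be the largest entry of the weights $w_k(\beta_i)$. These vectors have at most $2g$ coordinates. By Cramer's rule, they satisfy a non-trivial integer relation with coefficients bounded by $(2g)!\,H^{2g}$. The numbers $N_i=w_k(\beta_i)v_k$ satisfy the same relation. By~\eqref{E:indep}, we get $H\ge M^{1/(10g^2)}$ for large $M$.

For one of these runs, $\nu_k\ge H$ and $\nu_{k'}=1$. An active step divides $\nu$ by at most $g$, which gives the result.
\end{proof}

Group the periods into $C$ consecutive \emph{phases} $J_1,\dots,J_C$ of $h$ periods each, and let $m_j$ be the upper level of $J_j$. Consider the ordinary runs of the words $U_{m_j}(a)$, $a\in\cA_{m_j}$. Let $\cF_j$ be the set of those having at least $K_j$ ordinary runs on each side in their word, and let $\cB_j$ be the set of the other ones. Note that $\#\cB_j\le2gK_j$.

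A step of $J_j$ is \emph{busy} if it is active for some run of $\cF_j$. We distinguish two cases.

\subsection{A phase with few busy steps}

Assume that some phase $J_j$ has fewer than $\delta\log M$ busy steps. In a period of $J_j$, take the run $\beta_i$ given by Lemma~\ref{L:long}, and remove the steps that are busy or not clean. For large $M$, at most $2\delta\log M$ segments remain, and they contain at least $\frac c2\log M$ active steps for $\beta_i$. One of them contains at least $\Ram(2)$ of these steps. By Lemma~\ref{L:ramsey}, it contains a window whose first piece has an active step for $\beta_i$.

Pump the $h$ windows obtained in this way, each $t$ times, and let $t\to\infty$. By Lemma~\ref{L:pump}, the runs of $\cF_j$ keep their lengths, and the lengths of the $h$ chosen long runs tend to infinity. Moreover, the length of any run is eventually constant or tends to infinity.

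Each chosen run occurs in some $U_{m_j}(a)$. At least $h/(2g)=2K_C+2g+1$ of them occur in the same word, on the same side of its block of letters $3$ if there is one. Discard the first $K_C$ and the last $K_C$ of these occurrences. At least $2g+1$ remain, and all ordinary runs between them belong to $\cF_j$.

In the part of the word that they span, the runs whose lengths tend to infinity are thus long runs. Between consecutive ones, we find at least $2g$ words $G$ which begin and end with a separator and are eventually independent of $t$. Their skeletons are of the form $t_i\cdots t_{i'-1}$, for pairwise disjoint intervals $[i,i')$. These skeletons have lengths $2^{i'}-2^i$, so the words $G$ are pairwise distinct.

Take $L\ge2\max|G|$. For large $t$, all the words
\[
0^p\,G\,0^{L-p-|G|},\qquad 0\le p\le L-|G|,
\]
are factors. They are pairwise distinct, and there are at least $2g\cdot L/2=gL$ of them. This proves Proposition~\ref{P:core} in the first case.

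\subsection{Many busy steps in every phase}

Assume now that each phase has at least $\delta\log M$ busy steps, and put $L=4B^CM$. We will give a new length to one ordinary run in each phase. The windows must be chosen so that the words surrounding these runs stay long.

Since at most $F$ steps are not clean, for large $M$ the phase $J_j$ contains at least $\delta\log M/(2b_j)$ disjoint clean segments with exactly $b_j$ busy steps each. By Lemma~\ref{L:ramsey}, each of them contains a window with $\lambda(T_j)$ pieces, whose first piece has a busy step. We call these windows the \emph{candidates} of $J_j$.

\paragraph{Heavy paths.}
Viewing matrices as multigraphs, Equation~\eqref{E:length} expresses the length $M$ of an ordinary run as a number of paths. We call them the paths of the run. Let $I$ be a window on which the run is open. Each of its paths goes through a pair $(z,z')$ of variables at the two ends of $I$, and we call $P_I(z,z')$ its \emph{multiplicity} in $I$. The path is \emph{heavy} in a candidate of $J_j$ if its multiplicity exceeds $Q_j$. If the run is closed on $I$, none of its paths is heavy in $I$. We use three facts.

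\begin{enumerate}
\item[(a)] The product of the multiplicities of a path in disjoint windows is at most $M$, since it counts distinct paths of the same run. So a given path is heavy in at most $\log M/\log Q_j$ candidates of $J_j$. This is a proportion at most $2b_j/(\delta\log Q_j)\le1/(8C^2)$ of them.
\item[(b)] No path of a run of $\cF_j$ is heavy in a candidate of $J_j$. Indeed, the candidate has at most $b_j$ active steps for this run, so the rows of $P_I$ indexed by the support of its weight have sum at most $g^{b_j}\le Q_j$.
\item[(c)] After pumping, the length of the run is the sum, over its original paths, of the products of the ratios $S^t(z,z')/P_I(z,z')$ over the pumped windows on which it is open. Each numerator is at least $1$.
\end{enumerate}

\paragraph{Choice of the windows.}
We choose a candidate $I_j$ of $J_j$ for $j=C,C-1,\dots,1$, in this order. Once $I_j$ is chosen, let $\rho_j\in\cF_j$ be a run for which the first piece of $I_j$ contains an active step. Let $\Lambda_j^-$ and $\Lambda_j^+$ be the sets of the $K_j$ nearest ordinary runs on its left and on its right.

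To choose $I_j$, consider the sets $\cB_j$ and $\Lambda_l^\pm$ for $l>j$. There are at most $2C$ of them. By (a) and averaging over the candidates, we can choose $I_j$ so that, for each of these sets, a proportion at most $1/(4C)$ of its paths is heavy in $I_j$.

Each set $\Lambda_j^\pm$ has $K_jM$ paths. At most $K_jM/4$ of them are heavy in one of $I_1,\dots,I_{j-1}$. By (b), those that are heavy in $I_j$ belong to runs of $\cB_j$, so there are at most $2gK_jM/(4C)=K_jM/8$ of them. Thus at least half of the paths are heavy in none of $I_1,\dots,I_j$. The later windows do not affect these runs. By (c), however the windows are pumped, the lengths of the runs of $\Lambda_j^\pm$ add up to at least
\[
\frac{K_jM}{2Q_1\cdots Q_j}=2L .
\]
Let $\cN_j$ be the factor spanned by $\Lambda_j^-$, $\rho_j$ and $\Lambda_j^+$. Runs have length at least $2$ and overlap in at most one letter. Hence, after pumping, $\cN_j$ has at least $L$ letters on each side of $\rho_j$. It contains at most $4K_j+5$ runs: $2K_j+1$ ordinary ones, at most $2K_j$ long ones and at most $4$ empty ones.

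\paragraph{Choice of the exponents.}
For $j=1,\dots,C$, we pump $I_j$ a number of times lying in $[2g,T_j]$. When $I_j$ is treated, the lengths of the runs of $\cN_1,\dots,\cN_{j-1}$ are already final, and there are at most $T_j-2g$ of these runs. By item 3 of Lemma~\ref{L:pump}, we can make the length of $\rho_j$ different from all of their lengths. By item 2, this new length is at most $B^CM=L/4$.

\paragraph{Counting factors.}
In the new word $\cN_j$, consider the $L/4$ factors of length $L$ in which $\rho_j$ begins at one of the first $L/4$ positions. Each contains the whole of $\rho_j$.

They are pairwise distinct. Otherwise, some factor of length at least $L$ containing $\rho_j$ would have a period less than $L/4$. Its skeleton would contain a cube $u^3$, where $u$ contains $1$ or $2$. As $\cN_j$ has at most one block of letters $3$, the word $u$ would not contain $3$. Then $u^3$ would be a factor of the Thue-Morse language, which is impossible.

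These factors also differ from those found in $\cN_l$ for $l<j$, which contain no run of the length of $\rho_j$. We obtain $CL/4=gL$ factors of length $L$. This ends the proof of Proposition~\ref{P:core}. \qed

\section{Proof of the main result}\label{S:proof}

We apply Proposition~\ref{P:core} infinitely many times. Each application changes the shift space, so we need a way to recover the structure of the later stages.

\subsection{Decodings}

\begin{defi}
Let $Y$ be a shift space and $Y'\subseteq\Sigma^{\mathbb Z}$ another one. A \emph{decoding of width $r$} from $Y$ to $Y'$ is a map $\varphi:\cL_r(Y)\to\Sigma\cup\{\eps\}$ such that, for every $y\in Y$, the sequence $(\varphi(y_{i-r+1}\cdots y_i))_{i\in\mathbb Z}$ does not contain $r$ consecutive empty words and its concatenation is a point of $Y'$, up to a shift. We call this concatenation the \emph{output} of $y$.
\end{defi}

The width of a decoding can always be increased. Decodings of widths $r$ and $r'$ compose to a decoding of width $2rr'$. A factor of length $L$ of an output can be read from a factor of length $rL$ of $Y$. So the outputs have at most $p_Y(rL)$ factors of length $L$.

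Let $(\theta_s)$ and $X_s$ be as in Proposition~\ref{P:linear}. Let $Y\subseteq\Sigma^{\mathbb Z}$ be a shift space in which separators occur with bounded gaps, and whose points have the same skeletons as points of $X_s$. Then $Y$ has a decoding to $X_{s+1}$: at the first letter of the skeleton following a block $3^{a+1}$, output $a$.

For $Y=X_s$, the width can be bounded in terms of $\theta_s$ alone. Hence there is an integer $h_s\ge1$, depending only on $\theta_1,\dots,\theta_{s-1}$, such that $X_t$ has a decoding of width $h_s$ to $X_s$ for every $t\le s$.

\begin{lem}\label{L:decode}
For all $s,r\ge1$ there is a run morphism $\theta$ with the following property. Let $\bsigma$ be an everywhere growing sequence labeling a path in a graph of morphisms of size at most $s$. Let $\varphi$ be a decoding of width $r$ from $X_\bsigma$ to $\theta\cdot\Sigma^{\mathbb Z}$. Then one can replace finitely many segments beyond level $s$ by paths with the same endpoints, made of edges of the original path, so that the new label $\bsigma'$ satisfies the following conditions.
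\begin{enumerate}
\item We have $\cL_{2r+1}(X_{\bsigma'})=\cL_{2r+1}(X_\bsigma)$.
\item The outputs of $X_{\bsigma'}$ under $\varphi$ have the same skeletons as those of $X_\bsigma$, and separators occur in them with bounded gaps.
\item There is $\ell\ge1$ such that $p_{X_{\bsigma'}}(\ell)\ge s\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $W_k=\sigma_{[0,k)}$. For $a\in\cA_k$, let $f_k(a)$ be the longest suffix of $W_k(a)$ of length at most $2r$. To a point $y\in X_\bsigma^{(k)}$, associate the sequence $\hat y$ of the pairs $(u_i,y_i)$, where $u_i$ is the suffix of length $2r$ of $W_k(\cdots y_{i-2}y_{i-1})$. Let $\hat\cA_k$ be the set of all pairs that occur in this way. In particular, $\hat\cA_0$ is identified with $\cL_{2r+1}(X_\bsigma)$.

If $(u,a)\in\hat\cA_{k+1}$ and $\sigma_k(a)=a_1\cdots a_m$, put
\[
\hat\sigma_k(u,a)=(u_1,a_1)\cdots(u_m,a_m),
\]
where $u_i$ is the suffix of length $2r$ of $uW_k(a_1\cdots a_{i-1})$. Since $X_\bsigma^{(k)}=\sigma_k\cdot X_\bsigma^{(k+1)}$, this defines a covering morphism $\hat\cA_{k+1}^*\to\hat\cA_k^*$.

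Let $q_k$ be the vertex at level $k$. Form a graph $\hat\cG$ whose vertices are the triples $(q_k,f_k,\hat\cA_k)$. Step $k$ gives an edge of $\hat\cG$ labeled by $\hat\sigma_k$. We identify two such edges when they have the same endpoints and come from the same edge of the initial graph; they then have the same label.

The size of $\hat\cG$ is bounded in terms of $s$ and $r$. Choose such a bound $g\ge\max(2,sr)$, and let $\theta$ be given by Proposition~\ref{P:core}. Let $\psi(u,a)$ be the value of $\varphi$ on the last $r$ letters of $ua$. The words $\psi\hat\sigma_{[0,k)}(u,a)$ are factors of outputs. Their lengths are unbounded because $\bsigma$ is everywhere growing. Proposition~\ref{P:core} thus gives a level $n$, a length $L$ and a new path in $\hat\cG$, with label $(\hat\sigma'_k)$. Let $\bsigma'$ be the label of its projection to the initial graph.

The map $f_{k+1}$ is determined by $f_k$ and $\sigma_k$. Along the new path, the maps recorded in the vertices therefore still give the true suffixes. We have $X_{\bsigma'}=\sigma'_{[0,n)}\cdot X_\bsigma^{(n)}$. For $y\in X_\bsigma^{(n)}$, the word $\hat\sigma'_{[0,n)}(\hat y)$ lists the letters of $\sigma'_{[0,n)}(y)$, each with the $2r$ letters that precede it. All labels of $\hat\cG$ are covering, so item 1 follows.

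In particular, $\varphi$ is defined on $X_{\bsigma'}$ and never gives $r$ consecutive empty words. The output of $\sigma'_{[0,n)}(y)$ is $\psi\hat\sigma'_{[0,n)}(\hat y)$. The marked letters of $\hat\cA_n$ occur with bounded gaps in $\hat y$, and their images keep their skeletons. This gives item 2. Finally, the outputs have at least $gL$ factors of length $L$, so $p_{X_{\bsigma'}}(rL)\ge gL\ge srL$.
\end{proof}

\subsection{Construction of the shift space}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We define $\theta_1,\theta_2,\dots$ inductively. Once $\theta_1,\dots,\theta_{s-1}$ are known, put $r_s=sh_s$, and let $\theta_s$ be given by Lemma~\ref{L:decode} for the pair $(s,r_s)$. By Proposition~\ref{P:linear}, the shift space $X=X_1$ is minimal and has linear complexity.

Let $\cG$ be a B\"uchi automaton, and fix an accepting path whose label $\bsigma$ is everywhere growing and generates $X$. We build a sequence of paths with labels $\bsigma^0=\bsigma,\bsigma^1,\bsigma^2,\dots$. Each of them starts at the same vertex as the original path, uses only its edges, and shares a tail with it. Each $Y_j=X_{\bsigma^j}$ has a decoding to some $X_t$. We also fix longer and longer \emph{frozen} prefixes, which are never modified afterwards, and integers $\ell_j\ge j$. We start with the empty prefix and $\ell_0=0$.

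Suppose that $\bsigma^j$ is built and that $Y_j$ has a decoding of width $r$ to $X_t$. Choose $s$ larger than $j$, $t$, $2r$, $\ell_j$, the size of $\cG$ and the length of the frozen prefix. Then $Y_j$ has a decoding to $X_s$ of width $r_s\ge2rh_s$.

Apply Lemma~\ref{L:decode} to obtain $\bsigma^{j+1}$. By item 1, the shift spaces $Y_j$ and $Y_{j+1}$ have the same factors of length at most $\ell_j$. By item 2, $Y_{j+1}$ has a decoding to $X_{s+1}$. By item 3, there is a length $\ell$ such that
\begin{equation}\label{E:ratio}
p_{Y_{j+1}}(\ell)\ge j\ell .
\end{equation}
Put $\ell_{j+1}=\max(\ell,\ell_j+1)$. Now freeze a prefix of the new path which contains the previous one and all the modified segments, and which is long enough for the following to hold.
\begin{itemize}
\item It contains a new visit to a final vertex.
\item The images of all letters under its product have length at least $j$.
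\item Each word of $\cL_{\ell_{j+1}}(Y_{j+1})$ occurs in the image of a letter under the product of one of its prefixes.
\item If $\bsigma$ is primitive, it contains a positive product of consecutive morphisms located after the previous frozen prefix.
\end{itemize}

The frozen prefixes converge to an accepting path, whose label $\bsigma'$ is everywhere growing. If $\bsigma$ is primitive, then all morphisms of $\bsigma'$ are covering and positive products occur arbitrarily far, so $\bsigma'$ is primitive.

Consider the union over $j$ of the sets of factors of $Y_j$ of length at most $\ell_j$. These sets increase with $j$, and each word of the union extends on both sides within the union. All these words occur in images of letters under the products $\sigma'_{[0,k)}$. They are therefore factors of $X_{\bsigma'}$. By~\eqref{E:ratio}, the ratio $p_{X_{\bsigma'}}(\ell)/\ell$ is unbounded.
\end{proof}

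The proof only uses that $X$ has a decoding to $X_1$. Theorem~\ref{T:main} thus also holds over two letters, with the image of $X_1$ under $a\mapsto10^a$.

\section{Future work}

We have not tried to optimize the complexity of $X$. What is the least $D$ such that the minimal shift spaces with $p(n+1)-p(n)\le D$ cannot all be generated by one automaton whose primitive accepted sequences have linear complexity?

Our replacements preserve the vertices of a finite graph, but they need not preserve the content of a stack or of a counter. Can linear complexity be characterized by a pushdown automaton, or by an automaton with counters?

Finally, our argument relies on a word having arbitrarily many different maximal powers. It does not apply to shift spaces of finite power complexity in the sense of~\cite{Esp}, a class which contains the dendric shifts. It would be interesting to know whether Theorem~\ref{T:main} remains true with $X$ in this class.

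\begin{thebibliography}{99}
\bibitem{AR} P. Arnoux and G. Rauzy, Repr\'esentation g\'eom\'etrique de suites de complexit\'e $2n+1$, \emph{Bull. Soc. Math. France} 119 (1991), 199--215.
\bibitem{BKV} V. Berth\'e, T. Karimov and M. Vahanwala, Automata on $S$-adic words, arXiv:2506.17460.
\bibitem{BSTY} V. Berth\'e, W. Steiner, J. Thuswaldner and R. Yassawi, Recognizability for sequences of morphisms, \emph{Ergodic Theory Dynam. Systems} 39 (2019).
\bibitem{Cas} J. Cassaigne, Special factors of sequences with linear subword complexity, in \emph{Developments in Language Theory II}, World Scientific, 1996.
\bibitem{Dur} F. Durand, Corrigendum and addendum to ``Linearly recurrent subshifts have a finite number of non-periodic subshift factors'', \emph{Ergodic Theory Dynam. Systems} 23 (2003).
\bibitem{DLR} F. Durand, J. Leroy and G. Richomme, Do the properties of an $S$-adic representation determine factor complexity?, \emph{J. Integer Seq.} 16 (2013), Article 13.2.6.
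\bibitem{Esp} B. Espinoza, The structure of low complexity subshifts, arXiv:2305.03096.
\bibitem{Fer} S. Ferenczi, Rank and symbolic complexity, \emph{Ergodic Theory Dynam. Systems} 16 (1996), 663--682.
\bibitem{GLL} F. Gheeraert, M. Lejeune and J. Leroy, $\mathcal S$-adic characterization of minimal ternary dendric shifts, arXiv:2102.10092.
\bibitem{GL} F. Gheeraert and J. Leroy, $S$-adic characterization of minimal dendric shifts, \emph{Discrete Math. Theor. Comput. Sci.} 27:2 (2025).
\bibitem{Ler} J. Leroy, An $S$-adic characterization of minimal subshifts with first difference of complexity $1\le p(n+1)-p(n)\le2$, \emph{Discrete Math. Theor. Comput. Sci.} 16:1 (2014), 233--286.
\bibitem{MS} A. Mandel and I. Simon, On finite semigroups of matrices, \emph{Theoret. Comput. Sci.} 5 (1977).
\bibitem{MH} M. Morse and G. A. Hedlund, Symbolic dynamics II. Sturmian trajectories, \emph{Amer. J. Math.} 62 (1940).
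\bibitem{Fogg} N. Pytheas Fogg, \emph{Substitutions in Dynamics, Arithmetics and Combinatorics}, Lecture Notes in Math. 1794, Springer, 2002.
\bibitem{Rau} G. Rauzy, \'Echanges d'intervalles et transformations induites, \emph{Acta Arith.} 34 (1979).
\end{thebibliography}

\end{document}
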